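# About the Count of Planck Regions in an Expanding Universe.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark energy density of order $c^4/GL^2$ results if a Universe of size $L$ contributes only $L/L_p$ Planck regions to the energy. This count was originally obtained by selecting a preferred direction. We prove that, up to a logarithm, it is the least possible excess of regions over their mean number in the causal diamonds of a Friedmann Universe. It is attained, to the same accuracy, by a homogeneous and isotropic distribution that is Lorentz invariant in the ultraviolet limit. The number variance of this distribution obeys an area law, up to a logarithm, in all diamonds, however boosted. In an arbitrary curved spacetime we obtain locally the exponent $5/4$, against $2$ for Poisson sprinkling.

## I. Introduction.

The energy density that accelerates the Universe is some 120 orders of magnitude below the Planck density. García-Aspeitia [1] obtained the right magnitude by dividing space into regions of size $L_p$ and energy $E_p$, and counting $n=L/L_p$ of them:

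$$\rho_Y=\frac{nE_p}{\frac43\pi L^3}\sim\frac{c^4}{GL^2}.\tag{1}$$

The same scaling underlies holographic dark energy [2,3]. The count raises three problems.

1. *The preferred direction problem.* As [1] points out, its count follows a single line and violates Lorentz symmetry. Padmanabhan [4] obtains $L/L_p$ instead as a fluctuation whose variance follows the area, but in a spatial ball with a cutoff in a fixed frame. The standard Lorentz invariant discretization is Poisson sprinkling [5,6], whose fluctuation is $(L/L_p)^2$. Saravani and Aslanbeigi [7] found better lattices in $1+1$ dimensions. They conjectured that in $3+1$ dimensions no process with the correct mean improves on Poisson by a fixed factor in all large diamonds.

2. *The expansion problem.* Lorentzian lattices [7,8] and spacetime quasicrystals [9] live in flat spacetime. In a curved one, stratified sampling [10] is available, but it gives $(L/L_p)^{3/2}$.

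3. *The amount problem.* Nothing in [1] singles out the first power of $L/L_p$, apart from agreement with observation.

Section II solves these three counting problems in turn. Section III treats the ultraviolet limit and general curvature. The energy assignment (1) remains a hypothesis, as in [1], and none of the theorems uses it.

We write $x=(\eta,\mathbf x)$, $x\cdot y$ for the Minkowski product, $x^2=x\cdot x$, and $\Box$ for the flat wave operator. The symbols $|x|$ and $|X|$ denote Euclidean length and coordinate volume. Constants $C$ may change from line to line and are absolute unless stated otherwise.

## II. The three problems of the count.

### A. The preferred direction.

*The proposal.* Represent each Planck region by an event, and let $N(D)$ be the number of events in a causal diamond $D=I^+(p)\cap I^-(q)$. This count involves no direction or frame. We require $\langle N(D)\rangle=\mathrm{Vol}(D)/L_p^4$. Following the fluctuation idea of [4,5], we take $n$ to be the root mean square excess over this value.

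In conformally flat coordinates the light cones are those of Minkowski space, and the geometry enters only through a variable density $\lambda w$. Our main result is the following.

**Theorem 1.** *Let $\lambda\ge3$, and let $w\in C^2(\mathbb R^4)$ satisfy $0\le w\le1$ and $\|\mathrm{Hess}\,w\|\le1$. There is a point process with mean density exactly $\lambda w$ such that*

$$\mathrm{Var}\,N(D)\le C\lambda^{1/2}\tau^2(\ln\lambda)^{5/2},\qquad \tau^2=(q-p)^2,\tag{2}$$

*for every diamond with $\eta_q-\eta_p\le2$. If $w$ depends only on $\eta$, its law can be taken invariant under spatial translations and rotations.*

The coordinate Minkowski area of the edge of $D$ is $\pi\tau^2$, so (2) is an area law up to the logarithm.

We first prepare an ingredient of constant density. It adapts the principle of admissible lattices [11]: the dual lattice should avoid the directions in which the Fourier transform of the test region is large. For a point process $\Xi$, let $\Xi(f)$ be the sum of $f$ over its points.

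**Lemma 1.** *There are Poincaré invariant point processes $\Xi_m=m^{-1/4}\Xi_1$, of density $m>0$, such that*

$$\mathrm{Var}\,\Xi_m(f)\le C\left(m\|f-\varphi\|_2^2+\|\Box\varphi\|_2^2\right)\tag{3}$$

*for bounded, compactly supported $f$ and all $\varphi\in C_c^\infty$. If $X$ is the image of a cube of side $h\ge m^{-1/4}$ under a map with bounded bi-Lipschitz constants, every realization satisfies*

$$\big|\Xi_m(X)-m|X|\big|\le C(mh^4)^{3/4}.\tag{4}$$

*Proof.* The form $7k_0^2-k_1^2-k_2^2-k_3^2$ has no nonzero integer zero. Indeed, a zero has $\sum k_i^2\equiv0\pmod 8$, which forces all $k_i$ to be even, and one descends. Hence the lattice $\Gamma^*=7^{-1/8}(\sqrt7\,\mathbb Z\times\mathbb Z^3)$ has covolume one, and its nonzero vectors satisfy $|k^2|\ge7^{-1/4}$. Let $\Gamma$ be its dual for the Minkowski product.

For a nondegenerate integral quadratic form with no nonzero rational zero, the integer symmetries are cocompact in the real orthogonal group [12]. The orbit of $\Gamma$ under $SO_0(1,3)$ is therefore compact and has an invariant probability measure.

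Draw $g\Gamma$ from this measure and $\theta_1$ uniformly from $[\frac14,\frac34]$, and put $\theta_2=1-\theta_1$. Let $\Xi_1$ be the union of the two lattices $\theta_i^{-1/4}g\Gamma$, with independent uniform translations. By compactness they have fundamental cells of bounded diameter. Counting the cells that meet $\partial X$ gives (4).

Parseval's identity for the translations gives

$$\mathrm{Var}\,\Xi_1(f)=\Big\langle\sum_{i=1}^2\theta_i^2\sum_{0\ne k\in g\Gamma^*}|\hat f(\theta_i^{1/4}k)|^2\Big\rangle .$$

Write $k=t\xi$, with $t>0$ and $\xi$ on one of the three components of $|\xi^2|=1$, so that $d^4k=t^3\,dt\,d\xi$. The mean measure of $g\Gamma^*\setminus\{0\}$ is Lorentz invariant. For each component it is thus a sum of measures $a_t\,d\xi$ on shells $t\ge7^{-1/8}$. Counting points with $\xi$ in a fixed compact set gives $\sum_{t\le T}a_t\le CT^4$.

The factor $\theta_i^{1/4}$ has a bounded probability density in $[\frac12,1]$. After this dilation the radial density at $T$ is at most $C\sum_{T\le t\le2T}a_t/t\le CT^3$, and it vanishes for small $T$. Rescaling to density $m$,

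$$\mathrm{Var}\,\Xi_m(f)\le Cm\int_{|k^2|\ge\sqrt m/C}|\hat f(k)|^2\,d^4k .$$

Writing $f=(f-\varphi)+\varphi$ and using Plancherel's theorem gives (3). ∎

Call a nonzero polynomial $\sigma=\alpha x^2+2\beta\cdot x+\gamma$ *null* if $\beta^2=\alpha\gamma$. Light cones and null planes are zero sets of null polynomials. A *null polyhedron* is a bounded open set whose boundary lies in the union of at most ten such zero sets.

**Lemma 2.** *If $W$ is a null polyhedron with $|(x-y)^2|\le\tau^2$ for all $x,y\in W$, then*

$$\mathrm{Var}\,\Xi_m(W)\le Cm^{1/2}\tau^2\ln(2+m\tau^4).\tag{5}$$

*Proof.* Translate so that $0\in W$, and choose four vectors of $\overline W$ with maximal absolute determinant. Every point of $W$ has coefficients in $[-1,1]$ in this basis. By polarization, the Minkowski Gram matrix of the basis has entries $O(\tau^2)$. Diagonalizing it by an orthogonal matrix produces a Lorentz frame in which $W$ lies in a ball of radius $C\tau$.

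By invariance and scaling, it suffices to prove the bound $C\sqrt m\ln(2+m)$ for $W$ in the unit ball $\mathbb B$. For bounded $m$, take $\varphi=0$ in (3). Otherwise let $\varepsilon=m^{-1/2}<1/100$.

Normalize the polynomials by $\alpha^2+|\beta|^2+\gamma^2=1$. Direct computation gives

$$\partial\sigma_i\cdot\partial\sigma_j=2(\alpha_i\sigma_j+\alpha_j\sigma_i+d_{ij}),\qquad\Box\sigma_i=8\alpha_i,\tag{6}$$

where $d_{ij}=2\beta_i\cdot\beta_j-\alpha_i\gamma_j-\alpha_j\gamma_i$ is constant and $d_{ii}=0$. Fix a smooth $F$ that increases from $0$ on $(-\infty,0]$ to $1$ on $[\ln2,\infty)$, and set

$$\varphi=1_W\prod_iF\Big(\ln\frac{|\sigma_i|}{\varepsilon}\Big)\prod_{i<j,\ d_{ij}\ne0}F\Big(\ln\frac{|\sigma_i\sigma_j|}{\varepsilon|d_{ij}|}\Big).\tag{7}$$

This function is smooth and supported in $W$. Inside $W$ it is a function of the variables $y_i=\ln|\sigma_i|$, with bounded derivatives. On its support, (6) gives $|\partial y_i\cdot\partial y_j|\le6/\varepsilon$ and $|\Box y_i|\le4/\varepsilon$. Hence $|\Box\varphi|\le C/\varepsilon$.

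Let $E\subset\mathbb B$ be the set where some $|\sigma_i|\le2\varepsilon$ or some $|\sigma_i\sigma_j|\le2\varepsilon|d_{ij}|$. Outside $E$, both $1_W-\varphi$ and $\Box\varphi$ vanish. By (3) the variance is at most $Cm|E|$. It remains to show $|E|\le C\varepsilon\ln(1/\varepsilon)$.

First, uniformly in $\sigma$,

$$|\{x\in\mathbb B:|\sigma|\le t\}|\le Ct.\tag{8}$$

There are three cases.

- If $|\alpha|\ge1/20$, then $\sigma=\alpha(x+\beta/\alpha)^2$. Each time slice lies in a spherical shell of volume $O(t)$.
- If $|\alpha|<1/20$ and $|\beta|\ge1/5$, one partial derivative has modulus at least $1/10$ throughout $\mathbb B$.
- Otherwise $|\sigma|>1/2$ on $\mathbb B$.

Next fix a pair with $d=d_{ij}\ne0$. By (8) we may discard the points where either polynomial has modulus below $20\varepsilon$. At the remaining points with $|\sigma_i\sigma_j|\le2\varepsilon|d|$, both moduli are at most $|d|/10$. By (6), the Minkowski Gram determinant of the two gradients then has modulus at least $d^2$. So their Euclidean Jacobian is at least $|d|$.

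The regular part of a common level set of two quadrics has bounded area in $\mathbb B$, by the theorems of Crofton and Bézout. Also $|\sigma_i|\le3$. The coarea formula bounds the remaining volume by

$$\frac{C}{|d|}\int_{20\varepsilon}^{3}\frac{\varepsilon|d|}{t}\,dt\le C\varepsilon\ln\frac1\varepsilon .\qquad∎$$

### B. The expansion.

A lattice cannot simply be stretched to the density $\lambda w$, because a general stretching does not preserve the light cones. We use only conformal maps, which can match a density and its gradient at one point. The error is then corrected by successively sparser lattices on successively smaller blocks.

*The blocks.* Let $\mathbf e_1,\dots,\mathbf e_4$ be the unit vectors of a regular tetrahedron, and use the null coordinates $u_i=\eta+\mathbf e_i\cdot\mathbf x$. A *block of level* $j\ge0$ is an open dyadic cube of side $h_j=2^{-j}$ in these coordinates. Its eight faces are null planes. A block is *cut* by $D$ if its closure meets $\partial D$. Let $M_j$ be the number of cut blocks of level $j$.

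The last remainder will be handled by stratified sampling [10], in this form.

**Lemma 3.** *Let an absolutely continuous positive measure $\nu$ have mass at most $H$ on each block of level $J$. There is a point process with mean $\nu$ such that, whenever $D$ meets $O(1)$ blocks of level zero,*

$$\mathrm{Var}\,N(D)\le\min\Big\{\nu(D),\ C\Big(1+\sum_{j\le J}M_j+HM_J\Big)\Big\}.\tag{9}$$

*Proof.* In each block of level zero, order the blocks of level $J$ so that the descendants of any block are consecutive. Following this order, split $\nu$ into pieces of mass one, the last possibly smaller. Draw one point independently from each piece, keeping the last with probability equal to its mass.

A piece with mass $P$ in $D$ contributes $P(1-P)$ to the variance. This gives the first bound.

For the second, partition each block of level zero into maximal uncut blocks and cut blocks of level $J$. There are at most $C(1+\sum M_j)$ relevant parts, and each is consecutive in the order. A piece contributes only if it is a last piece, straddles two parts, or lies in a cut block of level $J$. ∎

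*The conformal layers.* For a vector $b$, consider the special conformal map

$$\Phi_b(x)=\frac{x+bx^2}{s_b(x)},\qquad s_b(x)=1+2b\cdot x+b^2x^2 .$$

Its inverse is $\Phi_{-b}$, its Jacobian is $s_b^{-4}$, and

$$(\Phi_b(x)-\Phi_b(y))^2=\frac{(x-y)^2}{s_b(x)s_b(y)}.\tag{10}$$

If $\sigma$ is null, so is $s_b\,(\sigma\circ\Phi_b)$, whose coefficients are $(\alpha+2\beta\cdot b+\gamma b^2,\ \beta+\gamma b,\ \gamma)$.

Let $Q$ be a block of centre $z$ and side $h$, with $|b|h$ below a small absolute constant. Then $\Phi_b$ is $C^1$-close to the identity on $Q-z$. Define a point process on $Q$ by

$$N_Q(X)=\Xi_m\big(\Phi_b((X\cap Q)-z)\big).$$

Its mean density is $f_Q(x)=m\,s_b(x-z)^{-4}$. Any positive value and any gradient at $z$ determine $m$ and $b$, and

$$f_Q(z)=m,\qquad|b|=\frac{|\nabla f_Q(z)|}{8m},\qquad\|\mathrm{Hess}f_Q\|\le C_0\frac{|\nabla f_Q(z)|^2}{m}\ \text{ on }Q,\tag{11}$$

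with $C_0$ absolute. The images of $Q$ and $D\cap Q$ are null polyhedra. By (10), Lemma 2 therefore applies to $N_Q(Q)$ and $N_Q(D)$.

*Proof of Theorem 1.*

**Step 1: construction.** With a large absolute constant $K$, put

$$B=K\ln\lambda,\qquad\delta_j=B\lambda h_j^2,\qquad J=\lceil\tfrac16\log_2\lambda\rceil\le2\ln\lambda .$$

Then $\delta_jh_j^4\ge B$ for $j<J$, and $\frac12\lambda^{-1/6}\le h_J\le\lambda^{-1/6}$.

Start from the remainder $R_0=\lambda w$. For $j<J$, call a block $Q$ of level $j$ and centre $z$ *active* if $R_j(z)\ge2\delta_j$. This stopping rule is in the spirit of [13]. On an inactive block, set $R_{j+1}=R_j$. On an active block, draw $N_Q$ from a fresh independent copy of $\Xi_1$, with

$$m=R_j(z)-\delta_j,\qquad\nabla f_Q(z)=\nabla R_j(z).$$

Then set

$$e_Q=N_Q(Q)-\int_Qf_Q,\qquad R_{j+1}=R_j-f_Q-\frac{e_Q}{|Q|}\quad\text{on }Q.\tag{12}$$

Thus any surplus of points in $Q$ is charged to the later layers. Finally, apply Lemma 3 to $R_J\,d^4x$. The process $N$ is the union of all these points.

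**Step 2: the remainders stay nonnegative.** Let $A=2+18C_0$. In this step the constants $C$ do not depend on $K$. We show by induction that, on every active block of level $j$, the number $|b|h_j$ is small and

$$\delta_j\le m\le8\delta_j,\qquad\|\mathrm{Hess}\,R_{j+1}\|\le A\lambda,\qquad|R_{j+1}-\delta_j|\le\tfrac12\delta_j.\tag{13}$$

The last inequality says $2\delta_{j+1}\le R_{j+1}\le6\delta_{j+1}$, so activity passes to all children of level below $J$.

Taylor's formula applied to $w(x-\nabla w(x))\ge0$ gives $|\nabla w|^2\le2w$. An inactive block of level $j-1$ has remainder $\lambda w$, which is below $8\delta_j$ at its centre. Throughout that block, therefore,

$$\lambda w\le(8+CB^{-1/2})\delta_j\le9\delta_j.\tag{14}$$

No block of level zero is active. If $Q$ is the first active block in its ancestry, (14) gives $\delta_j\le m\le8\delta_j$ and $|\nabla R_j(z)|^2\le18\lambda\delta_j$. By (11),

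$$|b|h_j\le CB^{-1/2},\qquad\|\mathrm{Hess}f_Q\|\le18C_0\lambda .$$

If the parent of $Q$ is active, then $\delta_j\le m\le5\delta_j$. Moreover $\nabla R_j$ vanishes at the centre of the parent, so $|\nabla R_j(z)|\le CA\lambda h_j$. Now (11) gives

$$|b|h_j\le CA/B,\qquad\|\mathrm{Hess}f_Q\|\le CA^2\lambda/B .$$

Adding the contributions of all ancestors,

$$\|\mathrm{Hess}\,R_{j+1}\|\le(1+18C_0+CA^2J/B)\lambda\le A\lambda$$

for large $K$. Finally, Taylor's formula and (4) give

$$|R_{j+1}-\delta_j|\le CA\lambda h_j^2+\frac{|e_Q|}{|Q|}\le C\big(A/B+B^{-1/4}\big)\delta_j .\tag{15}$$

For large $K$ this closes the induction. Fix such a $K$. From (13) and (14), $0\le R_J\le9\delta_J$. Every active block also has $\delta_j\le\lambda/2$, since its first active ancestor does.

**Step 3: orthogonality.** For an active block define the signed measure

$$\mu_Q=N_Q-\big(f_Q+e_Q/|Q|\big)1_Q\,d^4x .$$

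By (12), $N-\lambda w\,d^4x$ is the sum of all the $\mu_Q$ and the error of the final sampling. Given the earlier levels, the terms of one level are independent and have mean zero. The final error also has conditional mean zero.

Hence the mean density is $\lambda w$, and the variances of all the terms add. Since $\mu_Q(Q)=0$ in every realization, only cut blocks contribute.

**Step 4: summation.** The diamond is convex and lies in a Euclidean box with one side $O(1)$ and three sides $O(\tau)$. To see this, take two of the axes along the null directions in the plane of its boost. Surface area is monotone under inclusion of convex sets. The $Ch_j$-neighbourhood of $\partial D$ thus has volume at most $Ch_j\max(\tau,h_j)^2$. Consequently

$$M_j\le C\,\frac{\max(\tau,h_j)^2}{h_j^3},\qquad\frac{|D\cap Q|}{|Q|}\le C\min(1,\tau/h_j)^3.\tag{16}$$

Apply Lemma 2 to $N_Q(D)$ and to $e_Q$. Since $m\le8\delta_j\le4\lambda$,

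$$\langle\mu_Q(D)^2\rangle\le C(B\lambda)^{1/2}h_j\min(\tau,h_j)^2\ln\lambda .$$

On multiplying by $M_j$, all powers of $h_j$ cancel. Each level contributes at most $C(B\lambda)^{1/2}\tau^2\ln\lambda$. The $J$ levels together give the right side of (2).

For the final sampling use (9), with $H\le CB$. If $\tau\le h_J$, the first bound is at most $C\delta_J\tau^4\le CB\lambda^{1/3}\tau^2$. If $\tau>h_J$, the second bound and (16) give at most $CB\tau^2h_J^{-3}\le CB\lambda^{1/2}\tau^2$. This proves (2).

**Step 5: symmetry.** Suppose $w=w(\eta)$. The law is invariant under the spatial translations $\mathbf t$ with all $\mathbf e_i\cdot\mathbf t\in\mathbb Z$. These form a lattice of rank three, because $\sum\mathbf e_i=0$. Apply a uniform translation modulo this lattice, followed by a uniform rotation. The resulting law is homogeneous and isotropic. Every position of the grid gives the same mean density and satisfies (2), so the mixture does too. ∎

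### C. The amount of energy.

We now show that no arrangement of regions, random or deterministic, has a smaller power. This is a causal analogue of Beck's bound for balls [10].

Let $D(\eta,\mathbf x,s)$ be the diamond $|\eta'-\eta|+|\mathbf x'-\mathbf x|<s$. Let $\mathcal F_r$ be the family with $|\eta|\le3r$, $|\mathbf x|\le6r$ and $r\le s\le4r$, with uniform measure. Put $U_k=\{|\eta|\le kr,\ |\mathbf x|\le kr\}$.

**Theorem 2.** *Suppose $0\le w\le1$, with $w\ge w_0>0$ on $U_2$, and let $\lambda r^4$ exceed a sufficiently large absolute constant. For every locally finite point set, the excess $\Delta=N(D)-\lambda\int_Dw$ satisfies*

$$\frac1{|\mathcal F_r|}\int_{\mathcal F_r}\Delta^2\ge C^{-1}w_0^2\,\lambda^{1/2}r^2.\tag{17}$$

*Proof.* Let $\mu=N-\lambda w\,d^4x$ and $\ell=\kappa\lambda^{-1/4}\le r/4$, where $\kappa$ is a small absolute constant. Let $\phi$ on $\mathbb R^4$ and $\chi$ on $\mathbb R$ be fixed smooth probability densities, rescaled to have support radius $\ell$. Take $\chi$ even and nonincreasing for $s>0$. Put $f=\phi*\mu$.

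Let $v(\eta,\mathbf x,s)$ be $s$ times the mean of $f(\eta,\cdot)$ on the sphere of centre $\mathbf x$ and radius $|s|$. Differentiating the integral of $f$ over the diamond gives

$$(\partial_s^2-\partial_\eta^2)(\phi*\Delta)=8\pi s\,v,\qquad s>0.\tag{18}$$

By Kirchhoff's formula, $v$ solves the wave equation in $(s,\mathbf x)$. So does its convolution $\tilde v$ with $\chi$ in the variable $s$.

The initial velocity $g=\partial_s\tilde v|_{s=0}$ is the average of the spherical means of $f$ with the probability weight $-s\chi'(s)$. Thus $g=\psi*\mu$, where $\psi$ is a probability density supported within distance $2\ell$ of the origin. We claim that

$$\int_{U_2}g^2\ge C^{-1}w_0^2\lambda^2r^4.\tag{19}$$

If at most $2\lambda|U_2|$ points lie within $2\ell$ of $U_1$, their $2\ell$-balls cover at most half of $U_1$, for small $\kappa$. On the rest of $U_1$ we have $g\le-w_0\lambda$. If there are more points, then $\int_{U_2}g\ge\lambda|U_2|$. Either case gives (19).

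The local energy inequality for the wave equation gives, for $2r\le s\le3r$,

$$\int_{|\mathbf x|\le2r}g^2\,d^3x\le\int_{|\mathbf x|\le5r}\big(\tilde v_s^2+|\nabla_{\mathbf x}\tilde v|^2\big)\,d^3x .$$

Integrate over these $s$ and over $|\eta|\le2r$. Use (18), and move every derivative onto $\phi$, $\chi$ and $1/s$. Each first derivative of $\tilde v$ is then bounded by $Cr^{-1}\ell^{-3}$ times the average of $|\Delta|$ over an $\ell$-neighbourhood in the five parameters. By Cauchy–Schwarz,

$$w_0^2\lambda^2r^5\le Cr^{-2}\ell^{-6}\int_{\mathcal F_r}\Delta^2 .$$

Since $|\mathcal F_r|$ is a constant times $r^5$, this is (17). ∎

*The Friedmann Universe.* Write the metric as $a(\eta)^2(d\eta^2-d\mathbf x^2)$, with the big bang at $\eta=0$ and the present at $\eta=1$. Then $L=a(1)$ is the radius of the observable Universe.

Assume that $(a/L)^4$ extends to a nonnegative $C^2$ function on $\mathbb R$ that vanishes for $\eta\le0$. Let $M$ bound this function and its second derivative in modulus. The standard Universe of radiation, matter and $\Lambda$ qualifies, since there $a$ is smooth and starts linearly in $\eta$. Take

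$$w=\frac{(a/L)^4}{M},\qquad\lambda=M\Big(\frac{L}{L_p}\Big)^4 .$$

The mean is then one region per Planck four-volume. Centre the family $\mathcal F_{1/28}$ at $\eta=3/4$. Its diamonds have size comparable to $L$ and lie in $\frac12\le\eta\le1$. Let $n^2$ be the mean of $\Delta^2$ over this family and over the randomness of the regions. Theorems 1 and 2 give the following.

**Corollary.** *For $L\gg L_p$, the infimum of $n$ over all distributions of regions satisfies*

$$C^{-1}\frac{L}{L_p}\le n_{\min}\le C\frac{L}{L_p}\Big(\ln\frac{L}{L_p}\Big)^{5/4},\tag{20}$$

*where $C$ depends only on the shape $a/L$. The upper bound is achieved by a homogeneous and isotropic distribution.*

The upper bound also holds for our entire past light cone, which is the part with $\eta>0$ of a diamond with $\tau=2$.

Every diamond in $\frac12\le\eta\le1$ has $\langle N\rangle$ comparable to $\lambda\tau^4$. Whatever its boost, it therefore satisfies $\mathrm{Var}\,N\le C\langle N\rangle^{1/2}(\ln\lambda)^{5/2}$. This is below half the Poisson value once $\langle N\rangle>C(\ln\lambda)^5$, contrary to the expectation of [7].

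With the hypothesis (1), the bounds (20) become

$$C^{-1}\frac{c^4}{GL^2}\le\rho_Y\le C\frac{c^4}{GL^2}\Big(\ln\frac{L}{L_p}\Big)^{5/4}.\tag{21}$$

For $L\approx4.4\times10^{28}$ cm, one has $3c^4/(4\pi GL^2)\approx1.5\times10^{-9}$ erg/cm³. The observed density is about $5\times10^{-9}$ erg/cm³. The logarithmic factor in (21) is about $500$, and we have not evaluated $C$. With the same energy assignment, stratified sampling and Poisson sprinkling carry extra factors of order $10^{30}$ and $10^{61}$.

## III. The Ultraviolet Limit and General Curvature.

### A. The ultraviolet limit.

A Friedmann Universe has no global boost symmetry, so Lorentz invariance is a question about short distances.

**Proposition.** *In the homogeneous and isotropic process of Theorem 1, fix an event $x$ with $w(x)>0$, and magnify around it by $(\lambda w(x))^{1/4}$. Every limit in distribution as $\lambda\to\infty$ is Poincaré invariant.*

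*Proof.* With probability tending to one, the random grid leaves $x$ at distance at least $\lambda^{-1/8}$ from all faces of blocks with $h_j\ge\lambda^{-1/16}$. Take any sequence of such grid positions.

Let $j_0$ be the first active level at $x$. By Step 2, $\delta_{j_0}$ is comparable to $\lambda w(x)$, so $h_{j_0}$ is of order $B^{-1/2}$. For fixed $i$, the blocks at $x$ of levels $j_0,\dots,j_0+i$ thus eventually contain any given magnified window.

Since $B\to\infty$, the relative errors in Step 2 tend to zero, uniformly in the earlier draws. The densities of these layers are asymptotically

$$\lambda w(x)-\delta_{j_0},\quad3\delta_{j_0+1},\quad\dots,\quad3\delta_{j_0+i}.$$

Also $|b|h_j\to0$, so on the window each magnified conformal map differs from a translation by $o(1)$. Along a subsequence on which $\delta_{j_0}/\lambda$ converges, the layers converge to independent processes $\Xi_m$.

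By (13), all later layers carry a fraction $O(4^{-i})$ of the density. Letting $i\to\infty$, the limit is a union of independent Poincaré invariant processes. This holds for every sequence of grid positions as above, so invariance survives the average over the grid. ∎

### B. General curvature.

Inhomogeneities produce Weyl curvature, and conformal maps no longer suffice. A weaker bound still holds.

**Theorem 3.** *Every event of a smooth four-dimensional spacetime has a neighbourhood $U$, inside a convex normal neighbourhood, with the following property. For small $\ell$ there is a point process on $U$ of proper density $\ell^{-4}$ such that*

$$\mathrm{Var}\,N(D)\le C_D\,\ell^{-5/2}\ln(1/\ell)\tag{22}$$

*for every diamond $D$ of the normal neighbourhood with compact closure in $U$. The constant $C_D$ is independent of $\ell$.*

With $\ell=L_p/L$, the excess is at most of order $(L/L_p)^{5/4}\sqrt{\ln(L/L_p)}$.

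*Proof.* Constants may depend on the metric and, in variance estimates, on $D$. Choose local coordinates $u_1,\dots,u_4$ with null gradients, such as the emission times of four clocks [14]. Use blocks of side $h=\ell^{1/2}$, on a grid shifted uniformly at random.

On each block take normal coordinates $y$, and replace $y^0$ by $\int_0^{y^0}\sqrt{|g|}\,dy^0$. The volume element is then exactly $d^4y$. The metric differs from the Minkowski metric by $O(h^2)$.

In these coordinates place two successive layers $\Xi_m$ on each block, with $b=0$ and the compensation (12).

1. The first has $m=\ell^{-4}-K\ell^{-7/2}$. By (4), $|e_Q|/|Q|\le C\ell^{-7/2}$. For large $K$ the remainder is a positive constant of order $\ell^{-7/2}$.
2. The second has $m$ equal to this remainder minus $\ell^{-10/3}$. Now $|e_Q|/|Q|\le C\ell^{-25/8}$, so the new remainder lies in $[0,2\ell^{-10/3}]$.

Sample the rest by Lemma 3, in a dyadic hierarchy running from sides of order one down to sides of order $\ell^{5/6}$. The smallest blocks have mass $O(1)$, and $O(t^{-3})$ blocks of side $t$ are cut. This contributes $O(\ell^{-5/2})$.

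As in Step 3, it remains to add the variances of the two layers on $W=Q$ and $W=D\cap Q$, over the $O(h^{-3})$ cut blocks. The boundary of $W$ is described by functions $\sigma_i$ of two kinds: the squared geodesic intervals from the tips of $D$, and the coordinates $u_k$ minus their values on the faces.

These functions have bounded $C^2$ norms and satisfy $g^{\mu\nu}\partial_\mu\sigma_i\partial_\nu\sigma_i=O(|\sigma_i|)$. In the flat metric of the block, therefore, $\partial\sigma_i\cdot\partial\sigma_i=O(|\sigma_i|+h^2)$.

Form $\varphi$ as in (7), with threshold $\ell h$ for each $|\sigma_i|$ and threshold $\ell^2$ for each $|\sigma_i\sigma_j|$, $i\ne j$. The same differentiation gives $|\Box\varphi|\le C\ell^{-2}$. By (3), each variance is at most $C\ell^{-4}$ times the volume of the part of $W$ where some quantity is below twice its threshold. Summed over the cut blocks, these volumes are as follows.

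- Single functions contribute $O(\ell h)$. For a tip, use (8) in normal coordinates there.
- Pairs of faces contribute $O(h^2\ell^2\ln(1/\ell))$ per block, hence $O(h^{-1}\ell^2\ln(1/\ell))$ in all.
- The pair of tips contributes $O(\ell^2\ln(1/\ell))$. The two cones meet transversally, since otherwise a null geodesic would join the tips.
- For a tip function $\sigma$ and a face, average over the shift. A point $x$ is included with probability at most $C\ell^2/(h|\sigma(x)|)$. Integrating over $|\sigma|\ge\ell h$ with (8) gives $O(h^{-1}\ell^2\ln(1/\ell))$.

The expected total is $O(\ell^{3/2}\ln(1/\ell))$. The mean density is the same for every shift, so multiplication by $\ell^{-4}$ gives (22). ∎

## IV. Discussion.

In [1] the linear count seemed to require either a preferred direction or a Universe that is one-dimensional at short scales. Read as an excess over the mean, it requires neither. The regions can fill an expanding four-dimensional Universe at full Planck density, homogeneously and isotropically, with Lorentz invariant statistics at short distances. The exponent one is the smallest that any arrangement allows.

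These results concern counting, and they do not amount to a theory of dark energy. We have not derived the assignment of an energy $E_p$ to each excess region, nor the assumption that the mean number does not gravitate. We give no dynamics that selects a distribution of minimal excess. The excess also has no definite sign, so we claim neither an equation of state nor a solution of the coincidence problem. A dynamical model would have to meet the microwave background limits on fluctuating vacuum energy [15].

Two mathematical questions remain open: the exact power of the logarithm in (20), and whether Weyl curvature really forces an exponent greater than one.
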